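\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ga}{\gamma}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Stationary states of an open harmonic chain]{Stationary states of an open harmonic chain under tension: a short proof for every noise strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a harmonic chain with an energy conserving noise, held between two heat baths and pulled at one end. Komorowski, Olla and Simon found the limit of its stationary energy current and, when the noise strength $\gamma$ equals $1$, the limit of its stationary energy profile. We give a short and elementary proof of these results. It rests on one identity, obtained by testing stationarity against the quadratic form of the covariance matrix itself, and it uses neither entropy production nor hypoellipticity. The same proof gives the energy profile for every $\gamma>0$, as those authors conjectured, and shows that the convergence is uniform.
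\end{abstract}

\maketitle

\section{Introduction}

When a force does work on a system that is in contact with heat baths, the work can be turned into heat far from the boundary. The system may then be hotter inside than either bath, and energy may flow from the colder bath towards the warmer one. Both effects were seen in simulations of a chain of rotors \cite{ilos}.

Komorowski, Olla and Simon \cite{kos} established them for a chain of harmonic oscillators in which neighbours exchange kinetic energy at random, with strength $\ga>0$. Without the force, this is the model for which Bernardin and Olla \cite{bo} proved Fourier's law. The main results of \cite{kos} concern the non-equilibrium stationary state (NESS). The stretch profile is linear, the current has an explicit limit, and, if $\ga=1$, the temperature profile is a parabola. The last statement is conjectured there for all $\ga>0$.

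The proof in \cite{kos} starts from a fluctuation-dissipation relation, which shows that a certain combination of second moments is an affine function of the site. Most of the work goes into finding the end values of this function and discarding the correlations that it contains. This takes a smooth density for the NESS, a formula for the entropy production, four rounds of boundary estimates, a bound on the total energy, and a separate treatment of the correlations of neighbouring momenta.

In the present article we keep the affine function and replace all the rest by a single estimate. Let $K$ be the covariance matrix of the NESS. We apply the generator to the quadratic form with matrix $K$ and take the average. The Hamiltonian part drops out, and the noise leaves a sum of squares $\cD_n$, which contains the increments of the temperature and every covariance of a momentum with another coordinate. Up to small terms, the identity bounds $\cD_n$ by the current. The current is in turn at most of order $\sqrt{\cD_n/n}+1/n$, by the Cauchy--Schwarz inequality. Hence $\cD_n=O(1/n)$. This settles the boundary and the bulk together. One further use of the Cauchy--Schwarz inequality gives equipartition of energy, which removes the restriction $\ga=1$.

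\medskip

Let us indicate what comes from earlier work. The computation of the averages and the affine function (Propositions \ref{prop:mean} and \ref{prop:affine}) are those of \cite{kos}, and the affine function goes back to \cite{bo}; we include their short proofs. The study of harmonic chains through their covariance matrix starts with \cite{rll}. Square sums of covariances have been used for time-dependent problems in related models. For the chain with velocity flips they appear in \cite{kos2}, as an $L^2$ bound on Wigner functions that leads to equipartition. For the chain with momentum conserving exchanges, Komorowski and Olla \cite[Section 3]{ko} state a time-dependent identity of the same kind as our Lemma \ref{lem:identity}. Both works also rely on entropy bounds. What we add is that, in the NESS of the present model, such an identity closes on itself with no a priori information and yields the theorems directly. We know of no earlier proof of Theorem \ref{thm:energy} for $\ga\ne1$ in the presence of the force. The non-stationary evolution, discussed in the appendix of \cite{kos}, is not considered here.

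\medskip

Section \ref{sec:model} describes the model and Section \ref{sec:results} states the results. In Section \ref{sec:stat} we derive them from bounds on the covariances, which are proved in Section \ref{sec:bounds}. For completeness, Appendix \ref{app} shows that the NESS exists and is unique.

\section{Microscopic dynamics and macroscopic profiles}\label{sec:model}

\subsection{The open chain}

Let $n\ge2$. A configuration is a vector
\[
z=(r_1,\dots,r_n,p_0,\dots,p_n)\in\R^{2n+1}
\]
of stretches and momenta. The parameters are the strengths $\ga,\tg>0$ of the noise and of the baths, the bath temperatures $T_\pm>0$, and the tension $\tau\in\R$ (written $\bar\tau_+$ in \cite{kos}). We put
\[
r_0:=0,\qquad r_{n+1}:=\tau,\qquad
\ga_0=\ga_n:=\tfrac12(\ga+\tg),\qquad \ga_x:=\ga\quad(0<x<n).
\]
With the convention $p_{-1}=p_{n+1}=0$, the dynamics is
\begin{equation}\label{eq:sde}
\begin{split}
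\dd r_x&=(p_x-p_{x-1})\,\dd t,\qquad 1\le x\le n,\\
\dd p_x&=(r_{x+1}-r_x-\ga_xp_x)\,\dd t+\sqrt\ga\,\big(p_{x-1}\dd w_{x-1}-p_{x+1}\dd w_x\big)\\
&\qquad+\delta_{x,0}\sqrt{\tg T_-}\,\dd\tilde w_0+\delta_{x,n}\sqrt{\tg T_+}\,\dd\tilde w_n,\qquad 0\le x\le n,
\end{split}
\end{equation}
driven by independent standard Wiener processes. In \cite{kos} time is sped up by $n^2$, which does not affect the stationary state. The generator is $L=B+Q$, where
\begin{align*}
B&:=\sum_{x=1}^n(p_x-p_{x-1})\partial_{r_x}+\sum_{x=0}^n(r_{x+1}-r_x-\ga_xp_x)\partial_{p_x},\\
Q&:=\frac\ga2\sum_{x=0}^{n-1}\Big(p_{x+1}^2\partial_{p_x}^2-2p_xp_{x+1}\partial_{p_x}\partial_{p_{x+1}}+p_x^2\partial_{p_{x+1}}^2\Big)
+\frac\tg2\Big(T_-\partial_{p_0}^2+T_+\partial_{p_n}^2\Big).
\end{align*}
Since $Q$ differentiates only in the momenta,
\begin{equation}\label{eq:leibniz}
L(fg)=fLg+gLf\qquad\text{if $f$ depends only on the stretches.}
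\end{equation}

The energies $\cE_x:=\frac12(p_x^2+r_x^2)$, $0\le x\le n$, satisfy $L\cE_x=j_{x-1,x}-j_{x,x+1}$, with the currents
\begin{equation}\label{eq:currents}
\begin{gathered}
j_{x,x+1}:=-p_xr_{x+1}-\frac\ga2\big(p_{x+1}^2-p_x^2\big),\qquad 0\le x<n,\\
j_{-1,0}:=\frac\tg2\big(T_--p_0^2\big),\qquad j_{n,n+1}:=\frac\tg2\big(p_n^2-T_+\big)-\tau p_n.
\end{gathered}
\end{equation}

\subsection{The stationary state and its expected profiles}

There is a unique stationary probability measure, and it has finite second moments (see \cite{bo,kos} or Appendix \ref{app}). We write $\av{\cdot}$ for its expectation. The only further property that we use is
\begin{equation}\label{eq:stat}
\av{LF}=0\qquad\text{for every polynomial $F$ of degree at most two.}
\end{equation}
This follows from It\^o's formula. Indeed, the coefficients of \eqref{eq:sde} are affine, so $\sup_{t\le1}|z(t)|^2$ is integrable for the stationary process, and the stochastic integral is a martingale by the Burkholder--Davis--Gundy inequality. Taking $F=\cE_x$, we see that
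\[
\bar j:=\av{j_{x,x+1}}
\]
is the same for all $x\in\{-1,\dots,n\}$.

The macroscopic stretch and temperature are the functions of $u\in[0,1]$ given by
\begin{equation}\label{eq:profiles}
r_{\rm ss}(u):=\tau u,\qquad
\theta(u):=T_-+(T_+-T_-)u+\frac{\tau^2}{1+\ga^2}\,u(1-u),
\end{equation}
and the macroscopic current is
\begin{equation}\label{eq:J}
J_{\rm ss}:=-\frac12\big(\ga^{-1}+\ga\big)(T_+-T_-)-\frac{\tau^2}{2\ga}.
\end{equation}
If $\tau^2>(1+\ga^2)|T_+-T_-|$, the maximum of $\theta$ exceeds both bath temperatures. If in addition $T_->T_+$, then $J_{\rm ss}<0$, so the energy flows uphill.

\section{Main results}\label{sec:results}

All three theorems hold for every $\ga>0$. Constants $C$, and those implied by $O(\cdot)$, depend only on $\ga,\tg,T_\pm,\tau$. In particular, all estimates are uniform in $n$ and in the site $x$.

\begin{theorem}[Elongation profile]\label{thm:stretch}
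For $0\le x\le n$ we have $\av{r_x}=r_{\rm ss}(x/n)+O(1/n)$.
\end{theorem}

\begin{theorem}[Energy current]\label{thm:current}
We have $n\bar j=J_{\rm ss}+O(n^{-1/2})$.
\end{theorem}

We split the energy into a mechanical and a thermal part,
\[
\cE_x^{\rm mech}:=\tfrac12\av{r_x}^2,\qquad \cE_x^{\rm th}:=\cE_x-\cE_x^{\rm mech},
\]
and denote the variances of the momentum and of the stretch by
\[
T_x:=\av{p_x^2}-\av{p_x}^2,\qquad U_x:=\av{r_x^2}-\av{r_x}^2.
\]

\begin{theorem}[Energy profile]\label{thm:energy}
For $1\le x\le n$ we have
\begin{equation}\label{eq:uniform}
T_x=\theta(x/n)+O(n^{-1/4}),\qquad U_x=\theta(x/n)+O(n^{-1/4}).
\end{equation}
Consequently, for every continuous $G:[0,1]\to\R$, as $n\to\infty$,
\begin{align*}
\frac1n\sum_{x=1}^nG\Big(\frac xn\Big)\cE^{\rm mech}_x&\longrightarrow\int_0^1G(u)\,\tfrac12r_{\rm ss}^2(u)\,\dd u,\\
\frac1n\sum_{x=1}^nG\Big(\frac xn\Big)\av{\cE^{\rm th}_x}&\longrightarrow\int_0^1G(u)\,\theta(u)\,\dd u,\\
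\frac1n\sum_{x=1}^nG\Big(\frac xn\Big)\av{\cE_x}&\longrightarrow\int_0^1G(u)\Big(\theta(u)+\tfrac12r_{\rm ss}^2(u)\Big)\dd u.
\end{align*}
\end{theorem}

\begin{remark}
These statements contain Theorems 3.1--3.3 of \cite{kos}, where $\theta$ is called $e_{\rm th,ss}$ and the three limits are proved for $\ga=1$. We have corrected two misprints in Section 3 of the arXiv version of that paper. The constant term of $e_{\rm th,ss}$ appears there as $T_+$, and the mechanical energy as $\frac12\av{r_x^2}$. The proof given there uses $T_-$ and $\frac12\av{r_x}^2$, as we do.
\end{remark}

\section{The stationary state}\label{sec:stat}

\subsection{Averages}

\begin{proposition}\label{prop:mean}
We have
\[
\av{p_x}=\bar p:=\frac{\tau}{\ga n+\tg}\quad(0\le x\le n),\qquad
\av{r_x}=\bar p\,\Big(\ga x+\frac{\tg-\ga}2\Big)\quad(1\le x\le n).
\]
In particular $\bar p=O(1/n)$, and Theorem \ref{thm:stretch} holds.
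\end{proposition}

\begin{proof}
By $\av{Lr_x}=0$, all momenta have the same mean $\bar p$. By $\av{Lp_x}=0$, we have $\av{r_{x+1}}-\av{r_x}=\ga_x\bar p$ for $0\le x\le n$. Sum these relations, using $r_0=0$, $r_{n+1}=\tau$ and $\sum_x\ga_x=\ga n+\tg$.
\end{proof}

From now on a hat denotes centring, $\hat f:=f-\av f$. Thus $\hat r_0=\hat r_{n+1}=0$ and
\begin{equation}\label{eq:centred}
L\hat r_x=\hat p_x-\hat p_{x-1},\qquad L\hat p_x=\hat r_{x+1}-\hat r_x-\ga_x\hat p_x.
\end{equation}

\subsection{Proofs of Theorems \ref{thm:current} and \ref{thm:energy}}

The first ingredient is the affine function of \cite{bo,kos}.

\begin{proposition}[The current is a gradient]\label{prop:affine}
For $1\le x\le n$ let
\[
\psi_x:=\av{r_x^2+p_{x-1}p_x}+\frac{\ga^2}2\av{p_{x-1}^2+p_x^2}.
\]
Then $\psi_{x+1}-\psi_x=-2\ga\bar j$ for $1\le x<n$.
\end{proposition}

\begin{proof}
By \eqref{eq:leibniz} and \eqref{eq:stat}, applied to $r_x^2$ and to $(r_x+r_{x+1})p_x$,
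\[
\av{p_xr_x}=\av{p_{x-1}r_x},\qquad
\av{r_{x+1}^2-r_x^2+p_xp_{x+1}-p_{x-1}p_x}=\ga\av{p_xr_x+p_xr_{x+1}}.
\]
Therefore
\[
\psi_{x+1}-\psi_x=\ga\av{p_{x-1}r_x+p_xr_{x+1}}+\frac{\ga^2}2\av{p_{x+1}^2-p_{x-1}^2}
=-\ga\av{j_{x-1,x}+j_{x,x+1}}.\qedhere
\]
\end{proof}

The second ingredient concerns the covariances
\[
P_{x,y}:=\av{\hat p_x\hat p_y},\qquad Z_{x,y}:=\av{\hat r_x\hat p_y}.
\]
Note that $P_{x,x}=T_x$. Define
\[
\cD_n:=\sum_{x=0}^{n-1}(T_{x+1}-T_x)^2+\sum_{x\ne y}P_{x,y}^2+\sum_{x,y}Z_{x,y}^2,
\]
where the second sum runs over ordered pairs.

\begin{proposition}[Covariance bounds]\label{prop:bounds}
We have
\begin{gather}
\cD_n\le\frac Cn,\qquad |T_0-T_-|+|T_n-T_+|\le\frac Cn,\label{eq:D}\\
|U_1-T_-|+|U_n-T_+|\le\frac C{\sqrt n},\label{eq:Ubd}\\
\sum_{x=1}^n(U_x-T_{x-1})^2\le C.\label{eq:equi}
\end{gather}
\end{proposition}

This is proved in Section \ref{sec:bounds}. We first deduce the theorems.

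\begin{proof}[Proof of Theorem \ref{thm:current}]
By \eqref{eq:D}, both $P_{x-1,x}$ and $T_x-T_{x-1}$ are $O(n^{-1/2})$. Together with Proposition \ref{prop:mean}, this gives
\begin{equation}\label{eq:psi}
\psi_x=U_x+\ga^2T_{x-1}+\tau^2(x/n)^2+O(n^{-1/2}).
\end{equation}
Hence, by \eqref{eq:D} and \eqref{eq:Ubd},
\begin{equation}\label{eq:ends}
\psi_1=(1+\ga^2)T_-+O(n^{-1/2}),\qquad \psi_n=(1+\ga^2)T_++\tau^2+O(n^{-1/2}).
\end{equation}
Since $\psi_n-\psi_1=-2\ga(n-1)\bar j$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
The function $\psi$ is affine, with end values \eqref{eq:ends}. So \eqref{eq:psi} and \eqref{eq:profiles} give
\begin{equation}\label{eq:combination}
U_x+\ga^2T_{x-1}=(1+\ga^2)\,\theta(x/n)+O(n^{-1/2}).
\end{equation}
For $\ga=1$ this already identifies the energy profile. For any $\ga$, let $e_x:=T_{x-1}-\theta(x/n)$, $1\le x\le n$. Then \eqref{eq:combination} reads
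\[
(1+\ga^2)e_x=T_{x-1}-U_x+O(n^{-1/2}),
\]
and \eqref{eq:equi} yields $\sum_xe_x^2\le C$. By \eqref{eq:D}, we also have $e_1=O(1/n)$ and $\sum_x(e_{x+1}-e_x)^2\le C/n$. By the Cauchy--Schwarz inequality,
\[
e_x^2=e_1^2+\sum_{y=1}^{x-1}(e_{y+1}-e_y)(e_{y+1}+e_y)\le Cn^{-1/2}.
\]
As $T_x-T_{x-1}=O(n^{-1/2})$, this proves the first estimate in \eqref{eq:uniform}. The second follows from \eqref{eq:combination}. Finally $\av{\cE_x^{\rm th}}=\frac12(T_x+U_x+\bar p^2)$, so the three limits follow from \eqref{eq:uniform} and Theorem \ref{thm:stretch} by convergence of Riemann sums.
\end{proof}

\section{Covariance bounds in the stationary state}\label{sec:bounds}

In this section we prove Proposition \ref{prop:bounds}.

\subsection{A sum of squares}

\begin{lemma}\label{lem:identity}
The following identity holds:
\begin{multline}\label{eq:identity}
\ga\sum_{x=0}^{n-1}\Big[(T_{x+1}-T_x)^2+2P_{x,x+1}^2\Big]
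+2\sum_{y=0}^n\ga_y\Big[\sum_{x\ne y}P_{x,y}^2+\sum_xZ_{x,y}^2\Big]\\
=\tg\,T_0(T_--T_0)+\tg\,T_n(T_+-T_n)+\ga\bar p^2\sum_{x=0}^{n-1}\av{(\hat p_{x+1}-\hat p_x)^2}.
\end{multline}
\end{lemma}

\begin{proof}
Let $K:=\av{\hat z\hat z^{\mathsf T}}$ be the covariance matrix. We apply \eqref{eq:stat} to
\[
F(z):=\tfrac12\,\hat z^{\mathsf T}K\hat z.
\]
By \eqref{eq:centred}, the drift is $(A-\Gamma)\hat z$. Here $A$ is antisymmetric, and $\Gamma$ is diagonal, with entry $\ga_y$ at $p_y$ and $0$ at the stretches. Since $K^2$ is symmetric, $\tr(AK^2)=0$, and so
\[
-2\av{BF}=-2\tr\big(K(A-\Gamma)K\big)=2\tr(\Gamma K^2)=2\sum_{y=0}^n\ga_y\Big[\sum_xP_{x,y}^2+\sum_xZ_{x,y}^2\Big].
\]
The terms $P_{y,y}^2$ in this sum contribute
\[
2\sum_{y=0}^n\ga_yT_y^2=\ga\sum_{x=0}^{n-1}\big(T_x^2+T_{x+1}^2\big)+\tg\big(T_0^2+T_n^2\big).
\]
The Hessian of $F$ is $K$, and $\av{p_xp_y}=P_{x,y}+\bar p^2$. Hence
\begin{multline*}
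2\av{QF}=\ga\sum_{x=0}^{n-1}\Big[2T_xT_{x+1}-2P_{x,x+1}^2+\bar p^2\big(T_x-2P_{x,x+1}+T_{x+1}\big)\Big]\\
+\tg\big(T_-T_0+T_+T_n\big).
\end{multline*}
The equality $-2\av{BF}=2\av{QF}$ is \eqref{eq:identity}.
\end{proof}

\subsection{Proof of \eqref{eq:D}}

Let $\eps:=\sqrt{\cD_n/n}+1/n$. We show that the right hand side of \eqref{eq:identity} is at most $C\eps$.

By \eqref{eq:currents}, for $0\le x<n$,
\[
\bar j=-Z_{x+1,x}-\frac\ga2(T_{x+1}-T_x)-\bar p\,\av{r_{x+1}}.
\]
The last term is $O(1/n)$. Averaging over $x$ and using the Cauchy--Schwarz inequality, we get $|\bar j|\le C\eps$. The two boundary currents in \eqref{eq:currents} also have mean $\bar j$, so
\begin{equation}\label{eq:Tbd}
|T_0-T_-|+|T_n-T_+|\le C\big(|\bar j|+1/n\big)\le C\eps.
\end{equation}
Since $a(b-a)\le b(b-a)$ for all real $a,b$, it follows that
\[
T_0(T_--T_0)+T_n(T_+-T_n)\le T_-(T_--T_0)+T_+(T_+-T_n)\le C\eps.
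\]
Next, $T_x\le T_0+\sqrt{n\cD_n}\le Cn\eps$ for every $x$, by the Cauchy--Schwarz inequality, \eqref{eq:Tbd} and $n\eps\ge1$. Hence
\[
\bar p^2\sum_{x=0}^{n-1}\av{(\hat p_{x+1}-\hat p_x)^2}\le 4n\bar p^2\max_xT_x\le C\eps.
\]

The left hand side of \eqref{eq:identity} is at least $\ga\cD_n$, because $2\ga_y\ge\ga$. We conclude that $\cD_n\le C\eps$, that is,
\[
n\cD_n\le C\big(\sqrt{n\cD_n}+1\big).
\]
As $\cD_n$ is finite, $n\cD_n$ is bounded. Thus $\eps\le C/n$, and \eqref{eq:Tbd} completes the proof.\qed

\subsection{Equipartition: proof of \eqref{eq:Ubd} and \eqref{eq:equi}}

Fix $1\le x\le n$ and consider the total momentum to the left of the spring $x$. By \eqref{eq:centred}, the elastic forces telescope:
\[
L\sum_{y<x}\hat p_y=\hat r_x-\sum_{y<x}\ga_y\hat p_y.
\]
Applying \eqref{eq:leibniz} and \eqref{eq:stat} to $\hat r_x\sum_{y<x}\hat p_y$, we obtain
\begin{equation}\label{eq:virial}
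U_x-T_{x-1}=\sum_{y<x}\big(\ga_yZ_{x,y}-P_{x,y}\big)+\sum_{y<x-1}P_{x-1,y}.
\end{equation}
The right hand side involves fewer than $3n$ covariances, all of which occur in $\cD_n$. By the Cauchy--Schwarz inequality,
\[
(U_x-T_{x-1})^2\le Cn\Big[\sum_yZ_{x,y}^2+\sum_{y\ne x}P_{x,y}^2+\sum_{y\ne x-1}P_{x-1,y}^2\Big].
\]
Summing over $x$ gives $\sum_x(U_x-T_{x-1})^2\le Cn\cD_n\le C$, which is \eqref{eq:equi}.

Finally, the case $x=1$ of \eqref{eq:virial} and the relation $\av{L(\hat r_n\hat p_n)}=0$ read
\[
U_1-T_0=\ga_0Z_{1,0}-P_{1,0},\qquad U_n-T_n=-\ga_nZ_{n,n}-P_{n-1,n}.
\]
Both right hand sides are at most $C\sqrt{\cD_n}$ in absolute value, so \eqref{eq:Ubd} follows from \eqref{eq:D}.\qed

\appendix

\section{Existence and uniqueness of the stationary state}\label{app}

Fix $n$. Let $z'=(r',p')$ be the difference of two solutions of \eqref{eq:sde} with deterministic initial data and the same Wiener processes. It solves \eqref{eq:sde} with $\tau=T_\pm=0$, so it is linear in $z'(0)$. It\^o's formula gives
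\[
\dd|z'|^2=-\tg\big((p_0')^2+(p_n')^2\big)\,\dd t.
\]
Suppose that $\mathbb E|z'(1)|^2=|z'(0)|^2$. Then, almost surely, $p'_0$ vanishes on $[0,1]$. If $x<n$ and $p'_y,r'_y$ vanish on $[0,1]$ for all $y\le x$, the equation for $p'_x$ becomes
\[
0=r'_{x+1}\,\dd t-\sqrt\ga\,p'_{x+1}\,\dd w_x,
\]
so $p'_{x+1}$ and $r'_{x+1}$ vanish too. By induction, $z'(0)=0$. By compactness of the unit sphere, there is therefore $\rho<1$ such that $\mathbb E|z'(1)|^2\le\rho^2|z'(0)|^2$ for all initial data.

Thus the time-one evolution is a strict contraction on the probability measures with finite second moments, which form a complete metric space for the quadratic Wasserstein distance. Its unique fixed point is stationary, because the evolutions over different times commute. The fixed point attracts every Dirac mass, so there is no other stationary probability measure.

\end{document}
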